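\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\bbc{{\mathbb C}}\def\bbp{{\mathbb P}}\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}\def\bbz{{\mathbb Z}}
\def\call{{\mathcal L}}\def\calm{{\mathcal M}}
\def\<{\langle}\def\>{\rangle}
\def\saw#1{(\!(#1)\!)}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sasaki--Einstein Connected Sums]{Sasaki--Einstein Metrics on Connected Sums of $S^2\times S^5$ and $S^3\times S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Sasaki--Einstein 7-manifolds with torsion free homology and arbitrarily large second Betti number. For $2\leq k<g$, the connected sum of $k$ copies of $S^2\times S^5$, $2g$ copies of $S^3\times S^4$ and any homotopy 7-sphere carries infinitely many Sasaki--Einstein metrics. The 2-fold connected sum of $S^2\times S^5$, with its standard smooth structure, is also Sasaki--Einstein. The examples are links of Brieskorn type hypersurfaces in vector bundles over toric surfaces.
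\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A basic question in Sasaki geometry asks which manifolds carry a Sasaki metric of constant scalar curvature, and above all which carry a Sasaki--Einstein (SE) metric. The first manifolds to test are the connected sums of products of spheres. In dimension five every $k$-fold connected sum $k(S^2\times S^3)$ is SE \cite{Kol}. In dimension seven a Sasaki manifold has even third Betti number \cite{BG}. So the simply connected candidates are the manifolds $M_{k,g}\#\Sigma$, where $\Sigma$ is one of the 28 homotopy 7-spheres and
$$M_{k,g}=k(S^2\times S^5)\ \#\ 2g(S^3\times S^4).$$

Links of hypersurface singularities in $\bbc^5$ are 2-connected, so they can only give $k=0$. They yield SE metrics on all homotopy 7-spheres \cite{BGK,LST}. Recently Jeong, Kim, Park and Won \cite{JKPW} used them to find an SE manifold homeomorphic to $M_{0,g}$ for every $g$. Boyer, Galicki and Ornea \cite{BGO} obtained SE joins homeomorphic to $S^2\times S^5$.

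For $k\geq2$ the known constructions, such as the toric 3-Sasakian manifolds of \cite{BGMR}, reach the rational cohomology of $M_{k,0}$. Our starting point is the work of Boyer and T{\o}nnesen-Friedman \cite{BTF18,BTF21}. They produce SE and constant scalar curvature Sasaki metrics on toric 7-manifolds with the rational cohomology of $2(S^2\times S^5)$, and they show that $H^4$ never vanishes in their regular examples. We know of no earlier SE 7-manifold with torsion free homology and $b_2\geq 2$. By leaving the toric setting we obtain the connected sums themselves.

\medskip
\noindent{\bf Main Theorem}. {\it
\begin{enumerate}
\item Let $2\leq k<g$. For every homotopy 7-sphere $\Sigma$, the manifold $M_{k,g}\#\Sigma$ admits a sequence of quasi-regular SE metrics whose volumes tend to zero. For $k=1<g$ this holds for at least one $\Sigma$.
\item The standard smooth manifold $2(S^2\times S^5)$ admits an SE metric. For every $1\leq k\leq 6$ there is an SE manifold homeomorphic to $k(S^2\times S^5)$.
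\end{enumerate}}

\noindent{\bf Corollary}. {\it Let $k\geq 2$ and $n>2k$. Then $k(S^2\times S^5)\#n(S^3\times S^4)\#\Sigma$ admits an SE metric if and only if $n$ is even.}
\medskip

This falls short of a full classification. We do not decide the cases $1\leq g\leq k$, nor $g=0$ with $k\geq7$.

Our cones have the equation $z_1^2+z_2^3+z_3^c+\varphi=0$ with $c=6$ or $7$, where $\varphi$ is a section of a line bundle over the resolution of a cyclic quotient surface singularity. Each exceptional curve contributes a summand $S^2\times S^5$. Topologically this is a twisted form of the Sebastiani--Thom sum (compare \cite{KN}). One of the families in \cite{JKPW} is an untwisted sum of this kind with $c=6$.

We prove K-stability by writing the orbifold boundary as a convex combination of three toric boundaries and one Calabi--Yau boundary. Comparing with several simpler pairs is an idea from the study of hyperplane arrangements \cite{GK,Fuj21}. The choice of a toric boundary by means of the barycenter goes back to Legendre \cite{Leg}.

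\section{The Brieskorn Bundles}\label{consect}

Fix $c\in\{6,7\}$ and put
$$(a_1,a_2,a_3)=(2,3,c),\quad F(z)=\sum z_i^{a_i},\quad D={\rm lcm}(a_i),\quad \delta=1-\sum \frac1{a_i}.$$
Thus $(D,\delta)=(6,0)$ or $(42,\frac1{42})$.

Let $k\geq1$ and let $b_1,\dots,b_k\geq2$ be integers. Starting from a basis $r_0,r_1$ of $\bbz^2$, define $r_2,\dots,r_{k+1}$ by $r_{j-1}+r_{j+1}=b_jr_j$. The toric surface $B$ with cones $(r_j,r_{j+1})$ is the minimal resolution of a cyclic quotient singularity. Let $C_0,\dots,C_{k+1}$ be its invariant curves. The compact ones form a chain $Z=C_1\cup\dots\cup C_k$ with $C_j^2=-b_j$. The surface $B$ has the homotopy type of a wedge of $k$ two-spheres, and $B\setminus Z$ has that of a lens space. Line bundles on $B$ are classified by their degrees on $C_1,\dots,C_k$.

Choose a primitive vector $\xi=pr_l+qr_{l+1}$, with $p,q\geq0$, in the interior of the cone $(r_0,r_{k+1})$. Let $\tau$ be the primitive character with $\<\tau,\xi\>=0<\<\tau,r_0\>$. Given integers $h\geq1$ and $m_0,\dots,m_{k+1}\geq0$, set
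$$m_j^\pm=m_j+h\max(\pm\<\tau,r_j\>,0).$$
The divisors $\sum m_j^\pm C_j$ are cut out by sections $\varphi_\pm$ of one line bundle, with $\varphi_+=\tau^h\varphi_-$. The section $\varphi=\varphi_++\varphi_-$ has divisor
$$\Phi=\sum_{j=0}^{k+1}m_jC_j+H,$$
where $H$ is the closure of the $h$ orbits of $\xi$ given by $\tau^h=-1$. The curve $H$ meets $C_l$ and $C_{l+1}$ with multiplicities $hp$ and $hq$, and it misses the other $C_j$. On the closure of a general orbit of $\xi$, the section $\varphi$ vanishes to order
$$d=pm_l^-+qm_{l+1}^-=pm_l+qm_{l+1}+hpq.$$

We assume throughout that $m_0,m_{k+1}\in\{0,1\}$ and that there are integers $n_j\geq1$ with
\begin{equation}\label{data}
\Phi\cdot C_j=-Dn_j,\qquad b_j=2+D\delta n_j\qquad(1\leq j\leq k).
\end{equation}
Then $\varphi$ is a section of $\call^D$, where $\call\cdot C_j=-n_j$. Define
$$\tilde X=\{F(z)+\varphi=0\}\ \subset\ E=\call^{D/2}\oplus\call^{D/3}\oplus\call^{D/c},$$
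with projection $\pi:\tilde X\to B$. We regard $Z$ as a subset of the zero section. Away from $Z$ the divisor $\Phi$ is smooth and reduced, so $X^*=\tilde X\setminus Z$ is smooth.

Since $\call$ is negative on $Z$, the toric variety $E$ is projective over ${\rm Spec}\,\mathcal O(E)$, and this map contracts exactly $Z$. Lift the action of $\xi$ to $\call^D$ so that $\varphi_\pm$ are invariant. Its $D$th power lifts to $E$ and preserves $\tilde X$.

Every monomial function on $E$ has a power of the form $\chi\prod(z_i^{a_i}/\varphi_-)^{y_i}$, where $\chi$ is a character with $\<\chi,r_j\>\geq m_j^-\sum y_i$. Its weight $\<\chi,\xi\>$ is positive unless it is constant, because $m_1>0$ by \eqref{data}. So contracting $Z$ in $\tilde X$ gives a normal affine cone $X$ whose complement of the vertex is $X^*$. Its link $M=X^*/\bbr^+$ is a closed Sasaki 7-manifold.

\section{The Topology of the Links}

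In this section we assume one of the following.
\begin{itemize}
\item[(a)] $c=7$ and $\gcd(d,42)\in\{1,2,3,7\}$. We then put $g=0$.
\item[(b)] $c=6$, $m_0=1$ and $\gcd(d,6)=1$. We then put $g=k+h+m_{k+1}$.
\end{itemize}

We recall some classical facts \cite{Bri,Mil}. The Milnor fiber of $F$ is a wedge of 2-spheres. Let $T$ be the monodromy on its second homology.

For $c=7$ the eigenvalues of $T$ are the primitive 42nd roots of unity, and they are simple. The intersection form is positive on the eigenspaces of $e^{\pm2\pi i/42}$ and negative on the other ten.

For $c=6$ the eigenvalues $e^{2\pi ij/6}$, $j=0,\dots,5$, have multiplicities $2,1,2,2,2,1$, and the form is negative definite on the eigenspaces with $j\neq0$. The link of $F$ is the circle bundle of Euler number $-1$ over an elliptic curve. Hence $\Lambda={\rm coker}(T-1)$ and $\Lambda'=\ker(T-1)$ are both free of rank two.

\subsection{The Homology Groups}
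View $F$ as a bundle map $E\to\call^D$. The second homology groups of its fibers form a local system $\calm$ off the zero section, and so on the unit circle bundle $S$ of $\call^D$. Let $\Gamma\subset S$ be the graph of $\varphi/|\varphi|$ over $B\setminus\Phi$.

\begin{lemma}\label{seq}
We have $H_3(M)\cong H_2(S,\Gamma;\calm)$, and there is an exact sequence
$$0\to H_1(S,\Gamma;\calm)\to H_2(M)\xrightarrow{\pi_*}H_2(B)\to H_0(S,\Gamma;\calm).$$
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of the complement of the zero section into $\call^D$. By homogeneity, the preimage under $F:\bbc^3\to\bbc$ of a disc around $0$ is contractible. So the cone of $\bbz\to RF_*\bbz$ is $\iota_!\calm^\vee[-2]$. Verdier duality gives a triangle
\begin{equation}\label{tri}
R\iota_*\calm[-2]\to RF_!\bbz\to\bbz[-4],
\end{equation}
whose second arrow is integration along the fibers. Pull \eqref{tri} back by the section $-\varphi$. By base change the middle term becomes $R\pi_!\bbz$.

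The complex $R\iota_*\calm$ is the direct image of $\calm$ under the proper map $S\times[0,\infty)\to\call^D$. So its pullback is the direct image of $\calm$ from the closed set
$$S_\varphi=\{(b,e)\in S\mid -\varphi(b)\in\bbr_{\geq0}\,e\}.$$
The complement of $S_\varphi$ in the 5-manifold $S$ deformation retracts to $\Gamma$. Thus $H^i_c(S_\varphi;\calm)=H_{5-i}(S,\Gamma;\calm)$.

For $i\geq4$ we have $H_c^i(\tilde X)=H_c^i(X^*)=H_{8-i}(M)$. So compactly supported cohomology gives, for $r=2,3$, the exact sequence
$$H_{r+1}(B)\to H_{r-1}(S,\Gamma;\calm)\to H_r(M)\xrightarrow{\pi_*} H_r(B)\to H_{r-2}(S,\Gamma;\calm).$$
It remains to note that $H_3(B)=H_4(B)=0$.
\end{proof}

\begin{proposition}\label{hom}
The manifold $M$ is simply connected, $\pi_*:H_2(M)\to H_2(B)$ is an isomorphism, and $H_3(M)=\bbz^{2g}$.
\end{proposition}

\begin{proof}
Over $B\setminus\Phi$ the map $\pi$ is a fiber bundle with simply connected fiber, and its total space is Zariski open in $X^*$. So $\pi_1(B\setminus\Phi)$ surjects onto $\pi_1(M)$. The first group is normally generated by meridians of $\Phi$. These bound discs in $X^*$, because $\pi$ is a submersion where $z\neq0$. Hence $\pi_1(M)=1$.

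From now on homology has coefficients in $\calm$. The monodromy is $T$ along a fiber of $S\to B$. Up to a factor $\bbr$, the space $\Gamma\cong B\setminus\Phi$ is Seifert fibered by the circle orbits of $\xi$. A regular orbit bounds a disc in $B$ on which $\varphi$ vanishes to order $d$, so its monodromy is $T^d$.

In case (a) the eigenvalues of $T$ and $T^d$ have orders $42,21,14$ or $6$. None of these is a prime power, so $T-1$ and $T^d-1$ are invertible over $\bbz$. Thus the fibers of $S$ and the regular fibers of $\Gamma$ are acyclic. So are the exceptional fibers, since their monodromy is a root of $T^d$. Hence $H_*(S,\Gamma)=0$, and Lemma \ref{seq} applies.

In case (b) put $\nu=h+m_{k+1}$. The base of the Seifert fibration is a sphere with $\nu+1$ punctures, and there is at most one exceptional fiber. So $\Gamma$ is homotopy equivalent to one fiber with $\nu$ cylinders attached along regular fibers. The monodromy of every fiber generates $\<T\>$, and this group acts trivially on $\Lambda$ and $\Lambda'$. Therefore $H_0(\Gamma)=\Lambda$, and $H_1(\Gamma)$ is an extension of $\Lambda^\nu$ by $\Lambda'$. In particular $H_1(\Gamma)$ is free of rank $2\nu+2$.

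The spectral sequence of $S\to B$ gives $H_0(S)=\Lambda$ and
\begin{equation}\label{gysin}
0\to H_2(S)\to H_2(B;\Lambda)\to\Lambda'\to H_1(S)\to0.
\end{equation}
Since $m_0=1$, a meridian of $C_0$ in $\Gamma$ is homotopic to a fiber of $S$. So $H_1(\Gamma)\to H_1(S)$ is onto, and $H_0(S,\Gamma)=H_1(S,\Gamma)=0$. The map $H_2(\Gamma)\to H_2(B;\Lambda)$ factors through $H_2(B\setminus Z;\Lambda)=0$. Hence we have an exact sequence
$$0\to H_2(S)\to H_2(S,\Gamma)\to H_1(\Gamma)\to H_1(S)\to0.$$
Together with \eqref{gysin} it shows that $H_2(S,\Gamma)$ is free of rank $2k+2\nu=2g$.
\end{proof}

\subsection{The Diffeomorphism Type}
Perturb $\varphi$ near $Z$ to a smooth section $\tilde\varphi$ transverse to zero. Then $\{F+\tilde\varphi=0\}\subset E$ is a smooth 8-manifold. Let $N$ be its intersection with a large ball bundle over a large compact regular neighborhood of $Z$ in $B$, with corners rounded. By homogeneity the rest of the hypersurface is a collar. The boundary $\partial N$ stays smooth as $\tilde\varphi$ moves linearly to $\varphi$, so $\partial N\cong M$.

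Let $\sigma(N)$ be the signature of $N$, and let $\Sigma_0$ be Milnor's generator of the group $\bbz_{28}$ of homotopy 7-spheres.

\begin{theorem}\label{diffeo}
$M$ is diffeomorphic to $M_{k,g}\#\frac{\sigma(N)}8\Sigma_0$.
\end{theorem}

\begin{proof}
The stable tangent bundle of $N$ is the pullback of the virtual complex bundle $TB+E-\call^D$ on $B$. Its degree on $C_j$ is $2-b_j+D\delta n_j=0$. So $N$ is stably parallelizable. By framed surgery in the interior, which preserves the signature, we may assume that $N\to B$ is 4-connected.

By Proposition \ref{hom} and duality, $H_*(N)$ is now free and lies in degrees $0,2,4$. By Smale's theorem \cite{Sma}, $N$ is obtained by attaching 4-handles to the boundary connected sum $N_2$ of $k$ copies of $S^2\times D^6$. The map $N_2\to B$ is a homotopy equivalence that extends over $N$. So the attaching 3-spheres are null-homotopic in $N_2$, and hence in $\partial N_2$.

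We isotope these spheres into one ball in $\partial N_2$, one at a time. The complement of those already moved is simply connected. The kernel of the map from its $\pi_3$ to $\pi_3(\partial N_2)$ is generated by their meridians, which lie in the ball. So the next sphere is homotopic, in this complement, to an embedded sphere in the ball. Homotopic embeddings of $S^3$ in a simply connected 7-manifold are isotopic \cite{Hae}.

Thus $N=N_2\,\natural\,N_4$, where $N_4$ is parallelizable and consists of a disc with 4-handles. The cokernel of its intersection form is $H_3(M)=\bbz^{2g}$. So the form is the sum of a unimodular form and a zero form of rank $2g$. By Wall's classification of such handlebodies \cite{Wall}, $\partial N_4=2g(S^3\times S^4)\#\frac{\sigma(N)}8\Sigma_0$.
\end{proof}

\subsection{The Signature}
Here we assume also that $1\leq l\leq k-1$ and $p,q\geq1$. Let $\hat B\to B$ be a sequence of $\beta$ toric blow-ups over $C_l\cap C_{l+1}$ after which $\xi$ is a ray. The pullback $\sum\mu_iR_i$ of $\Phi$ then has simple normal crossings. Let $Q$ be its self-intersection, with the squares of the non-compact components omitted. With $\Phi_c=\sum_{j=1}^km_jC_j$, the projection formula gives
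\begin{equation}\label{Q}
Q=\Phi_c\cdot\Phi+hd+m_0m_1+m_km_{k+1}=2\Phi_c\cdot\Phi-\Phi_c^2+h^2pq.
\end{equation}
Write $f(x)=\{x\}(1-\{x\})$. Let $\saw{x}=\{x\}-\frac12$ for $x\notin\bbz$, and $\saw{x}=0$ for $x\in\bbz$. Define
\begin{equation}\label{sigt}
\sigma_t=\beta-2f(t)Q+2\!\!\sum_{R_i\ {\rm compact}}\!\!f(\mu_it)R_i^2-4\sum_{i<j}\saw{\mu_it}\saw{\mu_jt}\,R_i\cdot R_j.
\end{equation}

\begin{proposition}\label{sig}
We have $\sigma(N)=\sum_t\epsilon_t\sigma_t$. The sum runs over the eigenvalues $e^{2\pi it}\neq1$ of $T$, and $\epsilon_t$ is the signature of the corresponding eigenspace of the Milnor fiber.
\end{proposition}

\begin{proof}
Pulling \eqref{tri} back by $-\tilde\varphi$ gives
$$H^4(N,\partial N)=H^2_c(B;(-\tilde\varphi)^*R\iota_*\calm).$$
The $D$th roots of unity act on $\call$, hence on $N$, and they induce $T$ on $\calm$. We decompose into eigenspaces.

The eigenvalue $1$ occurs only for $c=6$. Its eigenspace has the form $V\otimes\Lambda'$ with $V$ independent of $F$. Move $F$ among the polynomials $z_1^2+z_2^3+az_2z_3^4+bz_3^6$ with isolated singularity. The monodromy of this family preserves the intersection form of $N$ and acts on $\Lambda'$ as $SL_2(\bbz)$. So the form is a tensor product with the symplectic form of $\Lambda'$, and its signature is zero.

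For any other eigenvalue, the corresponding summand of $R\iota_*\calm\otimes\bbc$ vanishes along the zero section. Elsewhere it is a sum of copies of one flat line bundle. Its contribution is therefore $\epsilon_t\sigma_t'$, where $\sigma'_t$ is the signature of the $e^{2\pi it}$-eigenspace of the $D$-fold cyclic cover of $B$ branched along $\tilde\varphi=0$. We must show that $\sigma_t'=\sigma_t$.

Consider a cyclic cover of a smooth projective surface $\bar B$, branched along a divisor $\sum\mu_iR_i$ with simple normal crossings. Hodge theory for unitary local systems \cite{Tim} and Riemann--Roch express the signature of its eigenspace as
$$\int L(\bar B)\prod_{\mu_it\notin\bbz} e^{-2\saw{\mu_it}R_i}/\cosh R_i.$$
This equals
\begin{equation}\label{closed}
\sigma(\bar B)-2\sum f(\mu_it)R_i^2+4\sum_{i<j}\saw{\mu_it}\saw{\mu_jt}\,R_i\cdot R_j.
\end{equation}
For a smooth branch surface of multiplicity one, \eqref{closed} holds on any closed oriented 4-manifold \cite{CG}.

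Take a smooth toric compactification of $B$ having $-\xi$ as a ray. Add to the closure of $\Phi$ a general curve that misses $Z$ and makes the sum divisible by $D$. This is possible by \eqref{data}. Apply \eqref{closed} to the pullback of this divisor under the $\beta$ blow-ups, and also to a smoothing that agrees with $\tilde\varphi=0$ near $Z$.

By Novikov additivity, the difference of the two results is a sum of local terms. Each node away from $Z$ contributes the signature $-1$ of a Hopf link. This equals its contribution $-4f(t)-4\saw{t}^2$ to the difference of the formulas. Near $Z$, the action of $\xi$ lifts to the unsmoothed cover and joins the identity to the $d$th power of the deck transformation. Since $dt\notin\bbz$, the eigenspace of that cover vanishes there. The remaining terms give $\sigma'_t=\sigma_t$.
\end{proof}

\section{K-Stability}

For a log Fano pair $(Y,\Delta)$, an ample $\bbq$-divisor $L$ and a prime divisor $G$ over $Y$, let $A_\Delta(G)$ be the log discrepancy. Put $S_L(G)=(L^3)^{-1}\int_0^\infty{\rm vol}(L-xG)\,dx$. We use the following results.
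\begin{itemize}
\item[(K1)] Let $L=-(K_Y+\Delta)$. The pair is K-semistable if and only if $A_\Delta(G)\geq S_L(G)$ for all $G$. It is K-stable if the inequality is always strict \cite{Fuj19,Li}.
\item[(K2)] A toric log Fano pair is K-semistable if the barycenter of its anticanonical polytope is the origin \cite{BB,BJ}.
\item[(K3)] K-polystability passes to crepant finite Galois covers of log Fano pairs \cite{LZ}.
\item[(K4)] Let a normal affine cone be smooth away from its vertex. Suppose that its quotient by $\bbc^*$ is a K-polystable log Fano pair, polarized by a multiple of its log anticanonical class. Then the link has an SE metric whose Reeb field generates the given action (\cite{CS}; see \cite[\S2.3]{LST}).
\end{itemize}

By \eqref{data} there is a rational linear form $\kappa$ with $\<\kappa,r_j\>=1-\delta m_j^-$ for all $j$. Assume that
$$I=\<\kappa,\xi\>=p+q-\delta d>0.$$
For a linear form $\chi$ on $\bbr^2$ and $y\in\bbr^2$, put $|y|=y_1+y_2$ and $\ell_j=\<\chi,r_j\>-|y|m_j^-$. Define the 3-dimensional polytope
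$$P=\{(\chi,y)\mid \<\chi,\xi\>=I,\ \ y_1,y_2\geq0,\ \ \ell_0,\dots,\ell_{k+1}\geq0\}.$$
Let $(\bar\chi,\frac\lambda2,\frac\lambda2)$ be its barycenter, and let $\bar\ell_j$ be the value of $\ell_j$ there.

On $P$ we have $p\ell_l+q\ell_{l+1}+d|y|=I$, so $0<\lambda\leq I/d$. Since $\<\kappa-\bar\chi,\xi\>=0$, we can write $\kappa-\bar\chi=(\delta+\lambda)\theta h\tau$ with $\theta\in\bbq$. This gives
\begin{equation}\label{theta}
1-\bar\ell_j=(\delta+\lambda)m_j^\theta,\qquad\text{where } m_j^\theta=\theta m_j^++(1-\theta)m_j^-.
\end{equation}

\begin{theorem}\label{crit}
Suppose that $I>0$, that $\lambda<2/c$, and that $\bar\ell_j<1-\delta-\lambda$ for $0\leq j\leq k+1$. Then $M$ admits a quasi-regular SE metric.
\end{theorem}

\begin{proof}
By \eqref{theta} the last hypothesis says that $m_j^\theta>1$ for all $j$. Since $m_0^-=m_0\leq1$ and $m_{k+1}^+=m_{k+1}\leq 1$, it follows that $0<\theta<1$.

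{\it The quotient pair.} Put $U_i=z_i^{a_i}$, so that $U_1+U_2+U_3+\varphi=0$. The map $(U_1,U_2)$ exhibits $\tilde X$ as an abelian cover of the toric fourfold $E'=\call^D\oplus\call^D$. It is ramified to order $a_i$ along $U_i=0$. The quotient $Y=(E'\setminus Z)/\bbc^*$ is the projective toric threefold of $P$.

Let $\Delta_0$ be the branch divisor of this Seifert quotient. Let $K_j$ be the $\bbq$-divisor on $Y$ that pulls back to the preimage of $C_j$. Let $\Pi_i$ be the image of $U_i=0$. The reduced toric boundary of $Y$ is $\Delta_0+\sum K_j+\Pi_1+\Pi_2$.

The orbifold $X^*/\bbc^*$ is a crepant finite Galois cover of $(Y,\Delta)$, where
$$\Delta=\Delta_0+\sum_{i=1}^3\Bigl(1-\frac1{a_i}\Bigr)\Pi_i.$$
The ample divisor $L=\sum\bar\ell_jK_j+\frac\lambda2(\Pi_1+\Pi_2)$ has polytope $P$, translated so that its barycenter is the origin. It is a positive multiple of the Seifert polarization. By (K1), (K3) and (K4), it suffices to show that $-(K_Y+\Delta)\sim_\bbq L$ and $A_\Delta>S_L$.

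{\it Three toric pairs.} We have $\frac32\lambda<\frac3c\leq1-\delta$. So we can choose a rational number $w$ with
$$\max\bigl(\tfrac\lambda2,\bar\ell_0,\dots,\bar\ell_{k+1}\bigr)<w<1-\delta-\lambda.$$
For $i=1,2,3$ define the effective divisor
$$\Delta_i=\Delta_0+\sum_j\Bigl(1-\frac{\bar\ell_j}w\Bigr)K_j+\Bigl(1-\frac\lambda{2w}\Bigr)\sum_{i'\neq i}\Pi_{i'}.$$
Then $(Y,\Delta_3)$ is a toric log Fano pair with invariant anticanonical divisor $L/w$. It is K-semistable by (K2). The permutations of $U_1,U_2,U_3$ act on $Y$. They preserve each $K_j$ and the class of $L$, and they permute the $\Delta_i$. Hence
\begin{equation}\label{toric}
-w(K_Y+\Delta_i)\sim_\bbq L,\qquad wA_{\Delta_i}\geq S_L\qquad(i=1,2,3).
\end{equation}

{\it The Calabi--Yau pair.} Set
$$\gamma_i=\frac{1/a_i-\lambda/2}{1-\delta-3\lambda/2},\qquad \varepsilon=\frac{\delta+\lambda}{1-w},\qquad e_i=(1-\varepsilon)\gamma_i.$$
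Then $\gamma_i>0$, $\sum\gamma_i=1$ and $0<\varepsilon<1$. Comparing coefficients and using \eqref{theta}, we find
\begin{equation}\label{convex}
\Delta=w\sum\gamma_i\Delta_i+(1-w)\Theta,
\end{equation}
where
$$\Theta=\Delta_0+\sum_j(1-\varepsilon m_j^\theta)K_j+\sum_i(1-e_i)\Pi_i.$$
The divisor $\Theta$ need not be effective.

Put $u_i=U_i/\varphi$, so that $1+u_1+u_2+u_3=0$. The functions $(\tau,u_1,u_2)$ identify $Y$ birationally with $\bbp^1\times\bbp^2$. Consider
$$\varpi=\Bigl(\frac{\tau^{h\theta}}{1+\tau^h}\Bigr)^{\varepsilon}u_1^{e_1}u_2^{e_2}u_3^{e_3-1}\ \frac{d\tau}\tau\wedge\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}.$$
A power of $\varpi$ is a rational pluricanonical form. The logarithmic 3-form here is the invariant form of the torus of $Y$, since $\varphi/\varphi_-$ is a function of $\tau$. Let $H_Y\subset Y$ be the closure of the locus $\tau^h=-1$ in the torus. Then
$$\dv u_i=\Pi_i-\sum m_jK_j-H_Y,\qquad \dv\frac{\tau^{h\theta}}{1+\tau^h}=\sum(m_j^\theta-m_j)K_j-H_Y.$$
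As $e_1+e_2+e_3-1=-\varepsilon$, we get $\dv_Y\varpi=-\Theta$. Thus $K_Y+\Theta\sim_\bbq0$ and $A_\Theta(G)=1+{\rm ord}_G\varpi$ for every $G$.

On $\bbp^1\times\bbp^2$ the divisor of $\varpi$ has simple normal crossings. The number $1+{\rm ord}\,\varpi$ equals
\begin{itemize}
\item $\varepsilon h\theta$ along $\tau=0$, and $\varepsilon h(1-\theta)$ along $\tau=\infty$;
\item $1-\varepsilon$ along $\tau^h=-1$;
\item $e_i$ along $u_i=0$, and $\varepsilon$ along the line at infinity.
\end{itemize}
All of these are positive, so $A_\Theta(G)>0$ for every $G$. Now \eqref{toric} and \eqref{convex} give $-(K_Y+\Delta)\sim_\bbq L$ and
\[A_\Delta=w\sum\gamma_iA_{\Delta_i}+(1-w)A_\Theta>S_L.\qedhere\]
\end{proof}

The volume of an SE link is the leading coefficient of the Hilbert series of its cone, up to a universal constant \cite{MSY}. In our case it is the Euclidean volume of the pyramid ${\rm conv}(0,P)$ times a constant depending only on $c$.

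\section{The Sasaki--Einstein Connected Sums}

\subsection{The Case $k<g$}
We prove part (1) of the Main Theorem. Fix $1\leq k<g$. Take $c=6$, $r_j=(1,j)$ and $m_0=1$, so that all $b_j=2$. Put
$$(h,m_{k+1})=\begin{cases}(g-k,\ 0)&\text{if } g-k\equiv1\pmod 6,\\ (g-k-1,\ 1)&\text{otherwise.}\end{cases}$$
Then $g=k+h+m_{k+1}$, and $h\geq1$ is not divisible by $6$.

Let $\xi=(u,v)$ be primitive, with $v>0$ and $\alpha=(k+1)u-v>0$. Require that
\begin{equation}\label{cong}
u\equiv1,\qquad \alpha\equiv1-m_{k+1}\pmod6.
\end{equation}
Here $\<\tau,r_j\>=v-ju$, and $m^-_{k+1}=m_{k+1}+h\alpha=1+6e$ for an integer $e$. Define
\begin{equation}\label{mj}
m_j^-=1+6\Bigl\lfloor\frac{je}{k+1}\Bigr\rfloor+60j(k+1-j)+6x_j\qquad(0\leq j\leq k+1).
\end{equation}
All $x_j$ are zero, except that for $k\geq2$ we allow integers $0\leq x_1,x_2\leq13$.

The second differences of $m_j^-$ are $-6n_j$ with $n_j\geq 20-1-13>0$. So \eqref{data} holds. The sequences $m_j^\pm$ are concave with non-negative end values, so all $m_j\geq0$. Finally $d\equiv p+q=u\equiv1\pmod 6$. Thus we are in case (b), and Theorem \ref{diffeo} gives $M\cong M_{k,g}\#J\Sigma_0$ with $J=\sigma(N)/8$.

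\begin{lemma}\label{limit}
Let $u\to\infty$ and $v/u\to(k+1)/2$. Then $M$ is eventually SE, and its volume tends to zero.
\end{lemma}

\begin{proof}
We have $m_j^-=\rho j+O(1)$ with $\rho=6e/(k+1)\to\infty$. Since $I=u$, on $P$ we may write $\<\chi,r_j\>=1+s(j-v/u)$. In the coordinates $s$ and $y'=\rho y$, the functions $\ell_j$ converge to
$$1+s\bigl(j-\tfrac{k+1}2\bigr)-j|y'|.$$
This is affine in $j$. So $P$ converges to the tetrahedron on which $\ell_0,\ell_{k+1},y_1',y_2'$ are non-negative and $\ell_0+\ell_{k+1}+(k+1)|y'|=2$. Hence $\bar\ell_j\to\frac12$ for every $j$, and $\lambda\to0$. Theorem \ref{crit} applies. The pyramid over $P$ has volume $O(\rho^{-2})$.
\end{proof}

Such sequences satisfying \eqref{cong} exist, for instance with $u$ prime. This settles $k=1$, because some $\Sigma$ occurs infinitely often. For $k\geq2$ and $u$ large we have $1\leq l\leq k-1$, so Proposition \ref{sig} applies. It remains to control $J$.

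\begin{lemma}\label{residues}
Let $k\geq2$, and let $\xi$ be as above with $1\leq l\leq k-1$ and $p,q\geq1$. There is a lattice vector $r=p'r_l+q'r_{l+1}$, with $p',q'>0$ and $pq'-qp'=1$, such that the data \eqref{mj} for $\xi$ and for $\xi'=\xi+6r$ together realize every value of $J$ modulo $28$.
\end{lemma}

\begin{proof}
Let $\Psi(m)=-12\sum_t\epsilon_tf(mt)$. Its values are $0,20,16,12$ for $m\equiv0,\pm1,\pm2,3\pmod6$. By Proposition \ref{sig}, $J-\frac5{12}Q$ depends only on the configuration of curves in $\hat B$ and on their multiplicities modulo $6$.

First fix $\xi$. By \eqref{Q}, adding $6x_j$ to the $m_j$, $1\leq j\leq k$, changes $J$ by
\begin{equation}\label{even}
-30\Bigl(\sum n_jx_j+\sum x_j^2-\sum x_jx_{j+1}\Bigr).
\end{equation}
This is always even. The polynomial $x_1^2-x_1x_2+x_2^2+n_1x_1+n_2x_2$ is non-constant modulo $2$, and its quadratic part is non-degenerate modulo $7$. So it takes all values modulo $14$. Thus one vector $\xi$ gives all residues of one parity.

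Now replace $\xi$ by $\xi'$. The residues of the $m_j$ modulo $6$ do not change. So by \eqref{even}, to find the change in parity we may evaluate \eqref{sigt} with the $m_j$ held fixed. The multiplicity of $\Phi$ along the ray $r$ is $\mu=p'm_l+q'm_{l+1}+hqp'$. By \eqref{Q}, the number $Q$ increases by
$$6\bigl((\mu+h)^2-\mu^2\bigr)+36h^2p'q'.$$

Choose $\hat B$ so that $\xi$ and $r$ are adjacent rays. The surface for $\xi'$ is then obtained by six further blow-ups, with rays $\xi+ir$ for $1\leq i\leq6$. Their multiplicities are $d+i(\mu+h)$ modulo $6$. The old multiplicities are unchanged modulo $6$.

Put $\eta=(\mu+h)t$ and $\theta_i=dt+i\eta$. The terms of \eqref{sigt} other than $-2f(t)Q$ change by
$$6-12f(\mu t)-4\sum_{i=0}^5\bigl[f(\theta_i)+\saw{\theta_i}\saw{\theta_{i+1}}\bigr]=12f(\eta)-12f(\mu t).$$
The equality is checked directly for $\eta\equiv0,\pm\frac16,\pm\frac13,\frac12$, using $dt\notin\bbz$. Therefore $J$ changes by
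\begin{equation}\label{odd}
\omega(\mu+h)-\omega(\mu)+15h^2p'q',\qquad\text{where }\omega(m)=\frac{20m^2-\Psi(m)}8.
\end{equation}
The integer $\omega(m)$ is odd exactly when $m\equiv3\pmod6$.

Replacing $r$ by $r+i\xi$ for $0\leq i\leq5$ replaces $\mu$ by $\mu+id$, which runs through all residues modulo $6$. Since $6\nmid h$, the difference $\omega(\mu+h)-\omega(\mu)$ is odd for exactly two of these $i$. The parity of $p'q'$ depends only on $i$ modulo $2$, so the last term of \eqref{odd} is odd for $0$, $3$ or $6$ of them. Hence \eqref{odd} is odd for some choice of $r$.
\end{proof}

The vector $\xi'$ is primitive and satisfies \eqref{cong}. Its slope differs from $v/u$ by at most $6/u^2$. So Lemma \ref{limit} applies to both $\xi$ and $\xi'$. This proves part (1) of the Main Theorem, and the Corollary follows from the parity of $b_3$.

\subsection{The Case $g=0$}
Now take $c=7$. The next two examples prove part (2).

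\begin{example}\label{symm}
For $k=1,3,4,5,6$ use the data in Table 1 of the Appendix. One checks \eqref{data} directly. In each row condition (a) holds, $I>0$, and $\lambda\leq I/d<2/7$.

The reflection $r_j\mapsto r_{k+1-j}$ fixes $\xi$ and exchanges $\varphi_+$ and $\varphi_-$. So $\bar\ell_0=\bar\ell_{k+1}$, and \eqref{theta} gives $\theta=\frac12$. Hence $m_0^\theta=m_{k+1}^\theta>1$, while $m_j^\theta\geq m_j>1$ for the other $j$. By Theorems \ref{crit} and \ref{diffeo}, $M$ is SE and homeomorphic to $k(S^2\times S^5)$.
\end{example}

\begin{example}\label{two}
Let $k=2$ and $(b_1,b_2)=(21,4)$. Take $(m_0,\dots,m_3)=(1,40,33,0)$, $\xi=r_1+r_2$ and $h=8$. Then $\Phi\cdot C_1=-42\cdot19$ and $\Phi\cdot C_2=-42\cdot2$, so \eqref{data} holds. Also $d=81$, so we are in case (a), and $I=\frac1{14}$. On $P$ we have
$$\ell_1+\ell_2+81|y|=\tfrac1{14},\quad \ell_0=21\ell_1-\ell_2+798|y|,\quad\ell_3=4\ell_2-\ell_1+84|y|.$$
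Thus $\lambda\leq\frac1{1134}$ and $\ell_1,\ell_2,\ell_3\leq\frac27$. Moreover
$$\ell_0\leq\ell_0+4\ell_3=17\ell_1+15\ell_2+1134|y|\leq\tfrac{17}{14}.$$
The mean of a non-negative affine function on a 3-dimensional convex body is at most $\frac34$ of its maximum. So $\bar\ell_0\leq\frac{51}{56}<1-\frac1{42}-\lambda$, and $M$ is SE by Theorem \ref{crit}.

For the signature, blow up $C_1\cap C_2$ once. The three compact curves have multiplicities $40,81,33$ and self-intersections $-22,-1,-5$. The first meets $C_0$, and the second meets the eight components of $H$. By \eqref{Q} we have $Q=-34004$. Formula \eqref{sigt} gives the values $\sigma_t=\sigma_{1-t}$ in Table 2 of the Appendix. Proposition \ref{sig} yields
$$\sigma(N)=2(1584-68000)=-8\cdot28\cdot593.$$
So $M$ is diffeomorphic to $2(S^2\times S^5)$ by Theorem \ref{diffeo}.
\end{example}

\section*{Appendix}

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
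$k$&$b_1,\dots,b_k$&$m_0,\dots,m_{k+1}$&$\xi$&$h$&$d$&$42I$\\ \hline
1&5&1,27,1&$r_1$&7&27&15\\ \hline
3&3,7,3&1,27,38,27,1&$r_2$&2&38&4\\ \hline
4&3,4,4,3&1,27,38,38,27,1&$r_2+r_3$&3&79&5\\ \hline
5&3,4,7,4,3&1,27,38,41,38,27,1&$r_3$&1&41&1\\ \hline
6&3,4,4,4,4,3&1,27,38,41,41,38,27,1&$r_3+r_4$&1&83&1\\ \hline
\end{tabular}

\smallskip TABLE 1: The data for Example \ref{symm}.
\bigskip

\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$42t$&1&5&11&13&17&19\\ \hline
$\epsilon_t$&$1$&$-1$&$-1$&$-1$&$-1$&$-1$\\ \hline
$\sigma_t$&1584&7126&13132&14520&16378&16844\\ \hline
\end{tabular}

\smallskip TABLE 2: The signatures for Example \ref{two}.
\end{center}

\end{document}
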